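\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{General position subsets of planar point sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many points in general position can always be found among $n$ points in the plane, if no line contains more than $s$ of them? Balogh, Clemen, Dumitrescu, and Liu proved that the answer is $O(n^{5/6+o(1)}/\sqrt{s})$ for $3\leq s\leq n^{1/3}$ and $O(n/s)$ for $n^{1/3}\leq s\leq n$. Their proof of the first bound iterates the hypergraph container theorem with a balanced supersaturation result.

We give a short, self-contained proof of both bounds, and replace the factor $n^{o(1)}$ by $(\log n)^4$. The main step consists of two applications of one greedy lemma on points and lines. Apart from elementary counting, the only tools are the Cauchy--Schwarz inequality and linearity of expectation.
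\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We call $k$ distinct points of one line a \emph{collinear $k$-tuple}, and we say that a set of points, in the plane or in space, is in \emph{general position} if no three of them are collinear. This paper concerns the subset selection problem in which one looks for a large general position subset of a planar set that has no very rich line.

\subsection{Selecting a general position subset}

For integers $n\geq s\geq2$, consider all $n$-point sets in $\mathbb{R}^2$ that meet every line in at most $s$ points. Let $f(n,s)$ denote the minimum, over these sets, of the size of a largest general position subset. The study of $f(n,3)$ was begun by Erd\H{o}s~\cite{Erd86}. F\"uredi~\cite{Fur91} proved that $f(n,3)$ is $\Omega(\sqrt{n\log n})$ and $o(n)$. Balogh and Solymosi~\cite{BS18} obtained the power saving $f(n,3)\leq n^{5/6+o(1)}$ by applying the hypergraph container method~\cite{BMS15,ST15} to a $3$-dimensional grid. Recently, Roche-Newton~\cite{RN26} used the same method to reach the exponent $4/5$ in a dual problem that permits many parallel lines, but this does not improve the bound on $f(n,3)$.

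For growing $s$, lower bounds were given by Payne and Wood~\cite{PW13}. Among them is $f(n,s)=\Omega(n/s)$ for $s=\Omega(\sqrt{n\log n})$. Pham, Le Quang-Ham, and Xue~\cite{PLX26} have since shown that $f(n,s)=\Omega(\sqrt n)$ for $s=O(\sqrt n)$. Upper bounds for all $s$ were established by Balogh, Clemen, Dumitrescu, and Liu~\cite[Theorem~1]{BCDL}. We give a new proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
With absolute implied constants,
\begin{equation}
f(n,s)=
\begin{cases}
O\bigl(n^{5/6}(\log n)^4/\sqrt{s}\bigr) & \text{for } 3\leq s\leq n^{1/3}, \qquad \textbf{part (i)}\\
\noalign{\vskip6pt}
O(n/s) & \text{for } 2\leq s\leq n. \hfill \textbf{part (ii)}
\end{cases}
\end{equation}
Moreover, $f(n,s)=\Theta(n/s)$ whenever $s=\Omega(\sqrt{n\log n})$.
\end{theorem}

As in~\cite{BS18,BCDL}, the point set for part (i) is a projection of a random subset of $[m]^3$. The difficulty is to cover the general position subsets of $[m]^3$ by a small family of small sets, called \emph{containers}. In~\cite{BCDL} this is done by proving a balanced supersaturation lemma for collinear triples, with the help of estimates for primes, and then applying the Saxton--Thomason theorem repeatedly to sets of decreasing size. The general container theorem now has short proofs, see~\cite{NP24}, but substituting one of them leaves the supersaturation lemma and the iteration in place. Our proof uses none of these ingredients. It fixes one family of lines and applies a greedy procedure twice.

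The procedure is the algorithm of Kleitman and Winston~\cite{KW82}, see also~\cite{Sam15}, modified so that a point is discarded only after it has been hit a prescribed number of times. Fixing part of a set and passing to the graph of the pairs that this part forbids is also an established idea. It goes back to~\cite{KW82} and underlies the proofs of the hypergraph container theorems. The closest precedent known to us is the work of Nenadov~\cite{Nen24}, who counted general position subsets of $\mathbb{F}_q^2$ with graph containers. In $\mathbb{F}_q^2$ any two points span a line with $q$ points. In $[m]^3$ most pairs span a line with very few grid points, so an arbitrary part of the set may forbid almost nothing. Our first application of the procedure finds a suitable part, and the second one uses it.

Section~\ref{sec:lower} recalls the lower bound needed for the last assertion of Theorem~\ref{thm:main}. Both upper bounds are proved in Section~\ref{sec:upper}, and Section~\ref{sec:further} records a counting consequence. Throughout, $[m]=\{1,\dots,m\}$ and logarithms are natural.

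\section{Selecting a general position subset: lower bound}\label{sec:lower}

For completeness we include the argument of Payne and Wood~\cite{PW13}, which is not used in the later sections. The Szemer\'edi--Trotter theorem~\cite{SzT83} states that, for $j\geq2$, at most $O(n^2/j^3+n/j)$ lines contain $j$ or more points of a given $n$-point set $P\subseteq\mathbb{R}^2$. Suppose that no line contains more than $s$ points of $P$, where $s=\Omega(\sqrt{n\log n})$. Since $\binom i3=\sum_{j=3}^{i}\binom{j-1}{2}$, the number of collinear triples in $P$ is at most
\begin{equation}
\sum_{j=3}^{s}j^2\cdot O\left(\frac{n^2}{j^3}+\frac nj\right)=O(n^2\log s+ns^2)\leq Ans^2
\end{equation}
for some constant $A\geq1$. Keep each point independently with probability $p=1/(s\sqrt{2A})$, and then delete a point from every surviving collinear triple. In expectation at least $pn-Ap^3ns^2=pn/2$ points remain. Hence $f(n,s)=\Omega(n/s)$, and the last assertion of Theorem~\ref{thm:main} follows from part (ii).

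\section{Selecting a general position subset: upper bounds}\label{sec:upper}

\subsection{Proof of Theorem~\ref{thm:main} part (ii)}

We use collinear groups of points placed generically, a configuration that also appears in~\cite{BCDL} in the study of monotone subsets. Fix $\lceil n/s\rceil$ parallel lines and place $n$ points on them one by one, at most $s$ on each. When placing a point on a line $\ell$, avoid the earlier points and all lines other than $\ell$ that pass through two earlier points. This excludes only finitely many positions. In the resulting set every collinear triple lies on one of the fixed lines, so no line contains more than $s$ points. A general position subset has at most two points on each fixed line. Thus $f(n,s)\leq2\lceil n/s\rceil\leq4n/s$.
\qed

\subsection{Proof of Theorem~\ref{thm:main} part (i)}

Given a family $\cF$ of lines, call two distinct points \emph{neighbors} if the line through them belongs to $\cF$. The following lemma holds for arbitrary sets $I$, in general position or not.

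\begin{lemma}\label{lem:greedy}
Let $a,t$ be positive integers and $L>0$. Let $\cF$ be a family of at most $L$ lines, and let $U\subseteq[m]^3$ be a set each of whose points lies on at least $a$ lines of $\cF$. Then one can assign to each $T\subseteq U$ a set $B(T)\subseteq U$ with $|B(T)|\leq2L/a$, so that the following holds. Every $I\subseteq U$ has a subset $T$ with
\begin{equation}
|T|\leq\frac{2tL}{a^2}\bigl(1+\log(tm^3)\bigr)
\end{equation}
such that each point of $I\setminus(T\cup B(T))$ has at least $t$ neighbors in $T$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $X\subseteq U$ with $|X|>2L/a$, and put $\sigma=\sum_{\ell\in\cF}|\ell\cap X|\geq a|X|>2L$. By the Cauchy--Schwarz inequality, the number of ordered pairs of neighbors in $X$ is
\begin{equation}\label{eq:cs}
\sum_{\ell\in\cF}|\ell\cap X|^2-\sigma\geq\frac{\sigma^2}{L}-\sigma\geq\frac{\sigma^2}{2L}\geq\frac{a^2|X|^2}{2L}.
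\end{equation}
So some point of $X$ has at least $a^2|X|/(2L)$ neighbors in $X$.

Fix an order on $U$ for breaking ties. Given $I\subseteq U$, start with $T=\emptyset$ and put $t$ tokens on every point of $U$. Let $X$ always denote the set of points that still hold a token. While $|X|>2L/a$, perform the following round.
\begin{enumerate}
\item Select a point $v\in X$ with the most neighbors in $X$, and remove all its tokens.
\item If $v\in I$, add $v$ to $T$ and remove one token from each neighbor of $v$ in $X$.
\end{enumerate}
The set $X$ shrinks in every round, so the procedure stops. Let $B(I)$ be the final $X$, so that $|B(I)|\leq2L/a$. A selected point lies in $I$ exactly when it lies in the final $T$. Hence the runs on the inputs $I$ and $T$ are identical, and $B(I)=B(T)$. A point of $I\setminus(T\cup B(T))$ was never selected but lost all its tokens. It therefore has at least $t$ neighbors in $T$.

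It remains to bound $|T|$. Remove the tokens one at a time, and charge $1/j$ for a removal made when $j$ tokens are present. The total charge is at most $\sum_{j\leq tm^3}1/j\leq1+\log(tm^3)$. A round in which $T$ grows begins with at most $t|X|$ tokens and, by~\eqref{eq:cs}, removes at least $a^2|X|/(2L)$ of them. Each such round is thus charged at least $a^2/(2tL)$, which gives the bound.
\end{proof}

We now apply Lemma~\ref{lem:greedy} twice. The first application gives a small part $T_1$ of a general position set such that the remaining points, apart from those in a small container, lie on many lines through $T_1$. Each of these lines has room for only one more point, and the second application exploits this.

\begin{lemma}\label{lem:cover}
Let $m\geq2$ and $h\in[m]$. There is a family $\cC$ of subsets of $[m]^3$ such that
\begin{enumerate}
\item every general position subset of $[m]^3$ is contained in a member of $\cC$;
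\item $|C|=O\bigl(hm^2(\log m)^2\bigr)$ for every $C\in\cC$;
\item $\log|\cC|=O\bigl(h^{-1/2}m^2(\log m)^3\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
As in~\cite{BS18}, we use lines with short direction vectors. Let $D$ be the set of vectors in $[h]^3$ whose coordinates have greatest common divisor $1$. They are pairwise non-parallel, and their number is
\begin{equation}
d\geq h^3-\sum_{q\geq2}(h/q)^3\geq\tfrac34h^3.
\end{equation}
Let $\cL$ be the family of lines that meet $[m]^3$ and have a direction in $D$. Each grid point lies on exactly $d$ of them. A line of $\cL$ with direction $v\in D$ contains a grid point $x$ with $x-v\notin[m]^3$, and some coordinate of such a point is at most $h$. Hence $|\cL|\leq Rd$, where $R=3hm^2$. Put
\begin{equation}
r=\lceil\sqrt d\,\rceil\qquad\text{and}\qquad\lambda=1+\log(rm^3)=O(\log m),
\end{equation}
and let $I\subseteq[m]^3$ be in general position.

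\smallskip
\emph{First application.} Use Lemma~\ref{lem:greedy} with $U=[m]^3$, $\cF=\cL$, $L=Rd$, $a=d$, and $t=r$. We get a set $T_1\subseteq I$ and a set $B_1$ determined by $T_1$, with
\begin{equation}
|T_1|\leq2rR\lambda/d\qquad\text{and}\qquad|B_1|\leq2R.
\end{equation}
Let $\cL'$ consist of the lines of $\cL$ that meet $T_1$, so that $|\cL'|\leq d|T_1|\leq2rR\lambda$. Let $U'$ consist of the grid points outside $T_1$ that lie on at least $r$ lines of $\cL'$. Every point of $I\setminus(T_1\cup B_1)$ is joined by lines of $\cL$ to at least $r$ points of $T_1$. These lines are distinct because $I$ has no collinear triple. Therefore
\begin{equation}\label{eq:first}
I\subseteq T_1\cup B_1\cup U'.
\end{equation}

\smallskip
\emph{Second application.} Use Lemma~\ref{lem:greedy} for the set $I\cap U'$, with $U=U'$, $\cF=\cL'$, $L=2rR\lambda$, $a=r$, and $t=1$. We get a set $T_2\subseteq I\cap U'$ and a set $B_2$ determined by $(T_1,T_2)$, with
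\begin{equation}
|T_2|\leq4R\lambda^2/r\qquad\text{and}\qquad|B_2|\leq4R\lambda.
\end{equation}
No line of $\cL'$ contains two points of $I\cap U'$, since it also contains a point of $T_1\subseteq I\setminus U'$. So no point of $I\cap U'$ has a neighbor in $T_2$, which forces $I\cap U'\subseteq T_2\cup B_2$. Together with~\eqref{eq:first}, this gives
\begin{equation}
I\subseteq T_1\cup B_1\cup T_2\cup B_2.
\end{equation}

Let $\cC$ be the family of all unions that arise in this way. Each has size $O(R\lambda^2)$ and is determined by the pair $(T_1,T_2)$. Both $T_1$ and $T_2$ have at most $\tau=4R\lambda^2/\sqrt d=O\bigl(h^{-1/2}m^2(\log m)^2\bigr)$ points, so $|\cC|\leq(m^3+1)^{2\tau}$.
\end{proof}

The rest of the proof follows the plan of Balogh and Solymosi~\cite{BS18}. We sample the grid, delete a point from each unwanted configuration, and project to the plane.

\begin{proof}[Proof of Theorem~\ref{thm:main} part (i)]
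Let $3\leq s\leq n^{1/3}$. Since $f(n,s)\leq n$, we may assume that $n$ exceeds a large absolute constant. Set
\begin{equation}
m=\left\lceil\sqrt{\frac{2n\log n}{s}}\,\right\rceil,\qquad
p=\frac{s}{m\log n},\qquad
h=\lceil p^{-2/3}\rceil,\qquad
k=\bigl\lceil Kp^{1/3}m^2(\log n)^3\bigr\rceil,
\end{equation}
where $K$ is a large absolute constant. Then $s\leq n^{1/3}\leq m\leq n$, and consequently $p\leq1$ and $h\leq m$. Also $pm^3\geq2n$. Form $P\subseteq[m]^3$ by including each point independently with probability $p$. Let $Y$ count the general position $k$-subsets of $P$, and let $Z$ count its collinear $(s+1)$-tuples.

Take $\cC$ from Lemma~\ref{lem:cover}. By the choice of $h$, both $\log|\cC|$ and $\max_{C\in\cC}p|C|$ are $O\bigl(p^{1/3}m^2(\log n)^3\bigr)$. For large $K$ they are therefore at most $k/e^2$, and
\begin{equation}
\mathbb{E}(Y)\leq\sum_{C\in\cC}\binom{|C|}{k}p^k\leq\sum_{C\in\cC}\left(\frac{ep|C|}{k}\right)^k\leq|\cC|\,e^{-k}\leq1.
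\end{equation}

A collinear $(s+1)$-tuple of the grid is specified by an endpoint $x$, the primitive integer vector $v$ pointing from $x$ towards the other points, and an $s$-subset of $\{x+iv:1\leq i\leq m/j\}$, where $j=\|v\|_\infty\leq m$. For each $j$ there are at most $(2j+1)^3-(2j-1)^3\leq26j^2$ choices of $v$. As $s\geq3$, we obtain
\begin{equation}
\mathbb{E}(Z)\leq p^{s+1}m^3\sum_{j=1}^{m}26j^2\left(\frac{em}{js}\right)^s
\leq26pm^3\left(\frac{e}{\log n}\right)^3\sum_{j=1}^{m}\frac1j\leq\frac{pm^3}{4}.
\end{equation}

Hence $\mathbb{E}(|P|-Y-Z)\geq\frac34pm^3-1\geq n$. Fix an outcome with $|P|-Y-Z\geq n$, delete one point from each set counted by $Y$ or $Z$, and keep exactly $n$ of the remaining points. These $n$ points contain neither a collinear $(s+1)$-tuple nor $k$ points in general position.

Finally, project to $\mathbb{R}^2$ along a direction that is not parallel to any of the finitely many planes spanned by grid points. The projection is an affine bijection on each of these planes, so it is injective on the grid and neither creates nor destroys a collinear triple. Using $p\leq s/m$ and $m^2=O(n\log n/s)$, we conclude that
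\begin{equation}
f(n,s)<k=O\bigl(s^{1/3}m^{5/3}(\log n)^3\bigr)=O\bigl(n^{5/6}(\log n)^4/\sqrt s\bigr).\qedhere
\end{equation}
\end{proof}

\section{Further consequences}\label{sec:further}

Lemma~\ref{lem:cover} also bounds the number of general position subsets of the grid that have a given size.

\begin{corollary}\label{cor:count}
There is an absolute constant $K$ such that, for $m\geq4$ and $k\geq m^{3/2}(\log m)^3$, the grid $[m]^3$ has at most $\bigl(Km^6(\log m)^8/k^3\bigr)^k$ general position subsets of size $k$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The grid is covered by $m^2$ lines, so we may assume that $k\leq2m^2$. Then $x=m^4(\log m)^6/k^2$ lies in $[1,m]$, and we apply Lemma~\ref{lem:cover} with $h=\lceil x\rceil\leq2x$. There are $e^{O(k)}$ containers. Each container $C$ has size $O\bigl(m^6(\log m)^8/k^2\bigr)$ and has at most $(e|C|/k)^k$ subsets of size $k$.
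\end{proof}

\end{document}
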